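\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}

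\title[Subgroups of cubical small-cancellation groups]{Subgroups of cubical small-cancellation groups: lifting above dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a cubical presentation with compact, graph-like relators satisfying a $C(60)$ condition creates no new subgroups that are simply connected at infinity. More precisely, every finitely presented one-ended subgroup $H$ of the quotient with $H^2(H;\Z H)=0$ lifts, uniquely up to conjugacy, to the fundamental group of the cube complex. In particular, closed aspherical manifold groups of dimension at least $3$ in the quotient act freely on the original CAT(0) cube complex, even though the quotient itself can have property (T).
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the subgroups of the group $G=\pi_1X/\nclose{\{\pi_1Y_i\}}$ defined by a cubical presentation $X^*=\langle X\mid\{Y_i\}\rangle$. Here $X$ is a locally finite, non-positively curved cube complex of any finite dimension, and the relators $Y_i\to X$ are local isometries.

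Lyndon's asphericity theorem~\cite{Lyn66} controls all the subgroups of a torsion-free classical small-cancellation group at once: they are at most $2$-dimensional, so none is the fundamental group of a closed aspherical manifold of dimension $\geq3$. Arenas proved asphericity for Wise's cubical small-cancellation theory~\cite{Wis21}, first when $\dim X\leq2$ and the $Y_i$ are homotopy equivalent to graphs~\cite{Are23}, and then in general~\cite{Are24}. If the relators are homotopy equivalent to graphs and the presentation is minimal, then a classifying space for $G$ is obtained from $X$ by adding only $2$-cells. One would therefore like to say that everything high-dimensional in $G$ was already present in $\pi_1X$. For cohomology this is shown in~\cite{Are24}. We prove it for subgroups.

\begin{theorem}\label{thm:A}
Let $X^*=\langle X\mid\{Y_i\}_{i\in I}\rangle$ be a cubical presentation with compact relators that satisfies the graphical $C(60)$ condition, and let $q:\pi_1X\to G=\pi_1X^*$ be the quotient map. Let $H\leq G$ be finitely presented and one-ended, with $H^2(H;\Z H)=0$. Then there is a homomorphism $\sigma:H\to\pi_1X$ with $q\sigma=\mathrm{id}_H$, and $\sigma$ is unique up to conjugation by an element of $\ker q$.
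\end{theorem}

The hypotheses on $H$ hold for every finitely presented one-ended group that is simply connected at infinity, and for every finitely presented duality group of dimension $\geq3$; see~\cite{Geo08}. The constant depends on neither $X$ nor $H$. We do not assume that $I$ is finite, that any of the groups is hyperbolic, or that $H$ is undistorted, and the relations of $H$ may be much longer than the $Y_i$.

The graphical condition is given in Definition~\ref{def:graphical}. It asks that each $Y_i$ contain disjoint hyperplanes whose dual graph carries $\pi_1Y_i$, and that this graph have large girth when measured in pieces and hyperplane carriers. For cyclic relators it follows from a metric hypothesis, of the kind used by Futer and Wise~\cite[Theorem 3.5]{FW21}.

\begin{theorem}\label{thm:B}
The conclusion of Theorem~\ref{thm:A} holds if each $Y_i$ is compact with $\pi_1Y_i\cong\Z$, and all pieces and hyperplane carriers of $\widetilde Y_i$ have diameter at most $\frac1{180}$ of the systole of $Y_i$.
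\end{theorem}

The group $G$ in Theorem~\ref{thm:A} need not be cubulated. Already when $X$ is a graph, it can be infinite and have property (T)~\cite{Gro03,OW07}. Its high-dimensional subgroups behave quite differently.

\begin{corollary}\label{cor:intro}
Let $X^*$ and $G$ be as in Theorem~\ref{thm:A} or Theorem~\ref{thm:B}.
\begin{enumerate}
\item Let $M$ be a closed aspherical manifold of dimension $\geq3$ with $\pi_1M\leq G$. Then $\pi_1M$ acts freely on $\widetilde X$. If $X$ is compact and virtually special, then $\pi_1M$ virtually embeds in a right-angled Artin group.
\item Every infinite, finitely presented subgroup $H\leq G$ with property (T) has $H^2(H;\Z H)\neq0$. In particular, the uniform lattices in $Sp(n,1)$, $n\geq2$, are hyperbolic groups that embed in no such $G$.
\item If $\pi_1X$ is a Poincar\'e duality group of dimension $n\geq3$ and $I\neq\emptyset$, then $G$ has no finitely presented duality subgroup of dimension $n$.
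\end{enumerate}
\end{corollary}

The closest earlier results that we know of concern systolic groups and their generalisations. These exist in all dimensions, but contain no closed non-positively curved manifold groups of dimension $\geq3$, by work of Januszkiewicz--\'Swi\k{a}tkowski~\cite{JS07}, Osajda~\cite{Osa07} and Osajda--\'Swi\k{a}tkowski~\cite{OS15}. In our setting such subgroups do occur (Example~\ref{ex:manifold}), and the problem is to account for all of them. The Cohen--Lyndon property proved in~\cite{Are24} shows that $\ker q$ is free, but this alone only splits $q$ over $H$ after passing to the pro-nilpotent completion of the kernel. Most of our work goes into removing the completion.

We have not been able to prove Theorem~\ref{thm:A} for all $C(9)$ presentations with compact relators. The graphical condition is stronger than asking that the $Y_i$ be homotopy equivalent to graphs, and we use it in an essential way. We have made no attempt to optimise the constants.

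\subsection{Structure of the paper}
Section~\ref{sec:walls} involves no small cancellation: we show that if $H$ as above has enough walls, then it is spanned by a connected network of one-ended subgroups of wall stabilisers. Section~\ref{sec:back} contains background and the graphical condition. In Section~\ref{sec:main} we obtain walls for $H$ by counting hyperplanes with signs. The groups in the resulting network have obvious lifts, and we show that these fit together. Section~\ref{sec:ex} gives examples.

\section{On the stabilisers of walls}\label{sec:walls}

Recall that a finitely generated group $L$ is one-ended if and only if $H^j(L;\Z L)=0$ for $j=0,1$. Call a $\Z L$-module \emph{almost free} if it is a direct sum of free abelian groups that are permuted by $L$ with finite stabilisers.

\begin{lemma}\label{lem:vanish}
Let $V$ be an almost free $\Z L$-module. If $L$ is infinite, then $H^0(L;V)=0$. If $L$ is finitely generated and one-ended, then $H^1(L;V)=0$. If moreover $L$ is finitely presented and $H^2(L;\Z L)=0$, then $H^2(L;V)=0$.
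\end{lemma}

\begin{proof}
The first claim is clear. The other two hold for free modules, since the finiteness assumptions make the relevant cohomology commute with direct sums. In general, $V$ is a sum of modules $\mathrm{Ind}_F^LA$ with $F$ finite and $A$ free abelian. The map $a\mapsto(\sum_{f\in F}f)\otimes a$ embeds $A$ in the free $\Z F$-module $\Z F\otimes A$, with free abelian cokernel. So $V$ embeds in a free module with almost free cokernel, and the claims follow in turn by dimension shifting.
\end{proof}

Let $\Omega$ be an $H$-set. A cocycle $b:H\to\Z[\Omega]$ defines an affine action $h\cdot a=ha+b(h)$. It is \emph{proper} if $\{h:\|b(h)\|_1\leq t\}$ is finite for every $t$. For instance, let $H$ act freely on a locally finite CAT(0) cube complex with base vertex $x$, and let $\Omega$ be the set of halfspaces. Then
\begin{equation}\label{eq:halfspace}
b(h)=\sum_{\h\in\Omega}\big(1_\h(hx)-1_\h(x)\big)\h
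\end{equation}
is a proper cocycle.

\begin{proposition}\label{prop:network}
Let $H$ be finitely presented and one-ended, with $H^2(H;\Z H)=0$. Let $\Omega$ be an $H$-set with torsion-free stabilisers that admits a proper cocycle. Let $\cK$ be the graph whose vertices are the finitely generated one-ended subgroups of $H$ that fix a point of $\Omega$, two being adjacent if they intersect non-trivially. Then $\cK$ is non-empty and connected.
\end{proposition}

For splittings, the relation between $H^2(H;\Z H)$ and the ends of edge groups is studied by Mihalik and Shepherd~\cite{MS23}. Steps 3 and 4 below are modelled on the nesting arguments of Kropholler--Roller~\cite{KR88} and on the cross-connected components of Scott--Swarup~\cite{SS03}.

\begin{proof}
\textbf{Step 1: making the stabilisers one-ended.} The given cocycle is supported on finitely many orbits. Since $H^1(H;-)$ commutes with direct limits, a class in $H^1(H;\Z[H/L])$ comes from $H^1(H;\Z[H/L'])$ for some finitely generated $L'\leq L$. If $L$ is torsion-free, the theorems of Grushko and Stallings give a cocompact $L'$-tree whose edge stabilisers are trivial, and whose vertex stabilisers are trivial or finitely generated and one-ended. Inducing its augmented chain complex to $H$ gives an exact sequence
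\[
0\to F_1\to F_0\oplus\bigoplus_j\Z[H/K_j]\to\Z[H/L']\to0
\]
with $F_0,F_1$ free and each $K_j\leq L'$ one-ended. As $H^1(H;F_0)=H^2(H;F_1)=0$, the class comes from $\bigoplus_jH^1(H;\Z[H/K_j])$.

We obtain a map of $H$-sets $W\to\Omega$, with $H_w\in\cK$ for all $w\in W$, and a cocycle $b:H\to\Z[W]$ whose push-forward is cohomologous to the given one. Coboundaries are bounded and pushing forward does not increase norms, so $b$ is proper. In particular $\cK\neq\emptyset$. Write $f_w(h)$ for the coefficient of $w$ in $b(h)$.

\textbf{Step 2: fixed points.} For a component $\cC$ of $\cK$, let $W_\cC=\{w:H_w\in\cC\}$. Each $K\in\cC$ preserves $W_\cC$ and acts freely on its complement. By Lemma~\ref{lem:vanish}, the induced affine action of $K$ on $\Z[W-W_\cC]$ has a fixed point, and every non-trivial subgroup of $K$ has only one. Thus this point $p_\cC$ is the same for all $K\in\cC$. For $g\in H$ and $k\in K$, the coefficient of $w\notin W_\cC$ in $b(kg)-p_\cC$ is that of $k^{-1}w$ in $b(g)-p_\cC$. Hence, for fixed $g$ and $w\notin W_\cC$,
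\begin{equation}\label{eq:generic}
f_w(kg)=p_\cC(w)\quad\text{for all but finitely many }k\in K.
\end{equation}

\textbf{Step 3: different components almost never cross.} For $w\in W_\cC$ and $w'\in W_{\cC'}$ with $\cC\neq\cC'$, define a function on $H$ by
\[
\varphi_{w,w'}=\big(f_w-p_{\cC'}(w)\big)\big(f_{w'}-p_\cC(w')\big).
\]
Then $\varphi_{hw,hw'}(hg)=\varphi_{w,w'}(g)$. Fix a finite symmetric generating set of $H$. The function $f_w$ changes along an edge $(g,gs)$ of the Cayley graph only if $g^{-1}w\in\supp b(s)$. The endpoints of these edges lie in finitely many cosets $H_wg$, so by~\eqref{eq:generic} the second factor vanishes at all but finitely many of them. The same holds with $w$ and $w'$ exchanged. So $\varphi_{w,w'}$ changes along only finitely many edges. It vanishes on almost all of $H_w$, and $H$ is one-ended, so it has finite support.

If $\varphi_{w,w'}\neq0$, choose an edge with $\varphi_{w,w'}(g)\neq0=\varphi_{w,w'}(gs)$, and translate so that $g=1$. Up to exchanging $w$ and $w'$, we then have $w\in\supp b(s)$ and $w'\in\supp p_\cC$. So there are finitely many orbits of pairs with $\varphi_{w,w'}\neq0$. It follows that
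\[
Q=\sum_{(w,w')}|\varphi_{w,w'}(g)|
\]
is finite and independent of $g$.

\textbf{Step 4: connectedness.} Suppose that $\cC_0\neq\cC_1$ are components. Let $\mathfrak B$ be the set of components $\cD\neq\cC_0$ for which $p_\cD=p_{\cC_1}$ on $W_{\cC_0}$, and let $\mathfrak A$ consist of the remaining components. Thus $\cC_0\in\mathfrak A$ and $\cC_1\in\mathfrak B$. Let $z\in\Z[W]$ agree with $p_{\cC_1}$ on $W_{\cC_0}$ and with $p_{\cC_0}$ elsewhere. We claim that for $\cD\in\mathfrak A$ and $\cD'\in\mathfrak B$,
\begin{equation}\label{eq:z}
p_\cD=z\text{ on }W_{\cD'}\qquad\text{and}\qquad p_{\cD'}=z\text{ on }W_\cD.
\end{equation}
This holds by definition if $\cD=\cC_0$. Otherwise there is $v\in W_{\cC_0}$ with $p_\cD(v)\neq p_{\cD'}(v)$. Let $w'\in W_{\cD'}$ and $K\in\cD$. By~\eqref{eq:generic}, on almost all of $K$ the finitely supported function $\varphi_{v,w'}$ takes the value
\[
\big(p_\cD(v)-p_{\cD'}(v)\big)\big(p_\cD(w')-p_{\cC_0}(w')\big).
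\]
So $p_\cD(w')=z(w')$. The other equality is symmetric.

Let $\mu(g)$ be the sum of $|f_w(g)-z(w)|$ over all $w\in\bigcup_{\cD\in\mathfrak A}W_\cD$, and define $\nu(g)$ likewise using $\mathfrak B$. These functions are Lipschitz, their sum $\|b-z\|_1$ is proper, and $\mu\nu\leq Q$ by~\eqref{eq:z}. Therefore $|\mu-\nu|$ is proper, and the sign of $\mu-\nu$ changes along only finitely many edges. By Step 2, $\nu$ is bounded on any $K\in\cC_0$ and $\mu$ is bounded on any $K\in\cC_1$. So both signs occur infinitely often, contradicting that $H$ is one-ended.
\end{proof}

\section{Background}\label{sec:back}

\subsection{Cubical small-cancellation theory}

We refer to~\cite{Wis21} for cube complexes and cubical presentations. Distances and geodesics are combinatorial, and $N(U)$ denotes the carrier of a hyperplane $U$. Carriers and halfspaces are convex, and finitely many pairwise intersecting convex subcomplexes have a common vertex (the \emph{Helly property}). In particular, a hyperplane that crosses two intersecting convex subcomplexes crosses their intersection.

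A \emph{cubical presentation} $\langle X\mid\{Y_i\}\rangle$ is a family of local isometries $Y_i\to X$ of connected non-positively curved cube complexes. The space $X^*$ is obtained by attaching to $X$ a cone on each $Y_i$.

\begin{conv}
As in~\cite{Are23,Are24}, $X$ is finite-dimensional and locally finite, and each $\pi_1Y_i$ is non-trivial and normal in the stabiliser of the convex subcomplex $\widetilde Y_i\subset\widetilde X$. We write
\[
\Gamma=\pi_1X,\qquad R=\nclose{\{\pi_1Y_i\}},\qquad G=\Gamma/R,\qquad\hat X=R\backslash\widetilde X.
\]
The group $\Gamma$ is torsion-free. We refer to the translates $Y=g\widetilde Y_i$ as \emph{cones}, and put $R_Y=g\pi_1Y_ig^{-1}$. Cones with different indices $i$ are regarded as distinct.
\end{conv}

A \emph{patch} of a cone $Y$ is its intersection with another cone or with a hyperplane carrier. Such an intersection is a \emph{piece} unless the hyperplane crosses $Y$. The $C(p)$ \emph{condition} says that no essential closed path in a relator lifts to a concatenation of fewer than $p$ paths lying in pieces.

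\subsection{The graphical condition}

Let $\cE_Y$ be an $R_Y$-invariant set of pairwise non-crossing hyperplanes that cross the cone $Y$. Let $T_Y$ be the dual tree, whose edges are the members of $\cE_Y$, and let $\tau_Y$ send each vertex of $\widetilde X$ to the corresponding vertex of $T_Y$. The \emph{shadow} of a convex subcomplex $B$ is the subtree spanned by $\tau_Y(B)$. Its edges are the members of $\cE_Y$ that cross $B$.

For vertices $s,t$ of $T_Y$, let $d_Y(s,t)$ be the least number of shadows of patches of $Y$ needed to cover the edges of $[s,t]$. This is an $R_Y$-invariant metric, it does not increase on passing to subsegments, and
\begin{equation}\label{eq:additive}
d_Y(s,t)+d_Y(t,u)\leq d_Y(s,u)+1\qquad\text{if }t\in[s,u].
\end{equation}
For vertices of $\widetilde X$ we write $d_Y(x,y)=d_Y(\tau_Yx,\tau_Yy)$.

\begin{definition}\label{def:graphical}
A cubical presentation satisfies the \emph{graphical $C(p)$ condition} if for each cone $Y$ the set $\cE_Y$ can be chosen so that $d_Y(t,mt)\geq p$ for every vertex $t$ of $T_Y$ and every $m\in R_Y-\{1\}$.
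\end{definition}

This implies the $C(p)$ condition, and it is preserved by deleting relators. For $p\geq2$ it makes $R_Y$ act freely on $T_Y$, so $R_Y$ is the fundamental group of the graph $\Lambda_Y=R_Y\backslash T_Y$. If $X$ is a graph and $\cE_Y$ consists of all hyperplanes of $Y$, we recover the usual graphical small-cancellation condition, with single edges counted as pieces.

\begin{lemma}\label{lem:cyclic}
The hypotheses of Theorem~\ref{thm:B} imply the graphical $C(60)$ condition.
\end{lemma}

\begin{proof}
Let $R_Y=\langle g\rangle$ and let $D$ be the largest diameter of a patch of $Y$. Every non-trivial power of $g$ moves each vertex of $Y$ by at least $180D$, and so preserves no hyperplane of $Y$. By~\cite{Hag23}, $g$ translates along a combinatorial geodesic line in $Y$. Number its edges consecutively, and let $\cE_Y$ consist of the $\langle g\rangle$-translates of the hyperplanes dual to the edges $0,3D,\dots,177D$.

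If two members of $\cE_Y$ crossed a common patch, then all endpoints of the two corresponding edges would be within $3D$ of one another, which is not the case. In particular, no two members cross. So $T_Y$ is a line on which $g$ translates by $60$, and the shadow of each patch has at most one edge.
\end{proof}

\begin{conv}
From now until Section~\ref{sec:ex}, $X^*$ satisfies the graphical $C(60)$ condition, and sets $\cE_Y$ witnessing this have been chosen.
\end{conv}

\subsection{Diagrams in cubical presentations}

The $2$-cells of a disc diagram $D\to X^*$ with boundary path in $X$ are squares and \emph{cone-cells}; the boundary of a cone-cell is a closed path in some $Y_i$. The \emph{complexity} of $D$ is the pair (number of cone-cells, number of squares), ordered lexicographically. A \emph{spur} is a vertex of valence one, and a \emph{corner} is a boundary vertex of valence two that lies in a square. A \emph{shell} is a cone-cell whose boundary consists of a subpath of $\partial D$, its \emph{outerpath}, together with a concatenation of at most four paths lying in pieces, its \emph{innerpath}. We use Jankiewicz's theorem~\cite{Jan17} in the form stated in~\cite{Are23}.

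\begin{theorem}[Diagram Dichotomy]\label{thm:dich}
In a $C(9)$ cubical presentation, a disc diagram of minimal complexity for its boundary path either is a single cell, or has at least two features each of which is a shell, a corner or a spur.
\end{theorem}

For $r\in R$, let $\|r\|$ be the least number of cone-cells in a diagram whose boundary path lifts to a path from $x$ to $rx$. This does not depend on the vertex $x$ or on the path.

\begin{lemma}\label{lem:green}
Let $r\in R-\{1\}$ and let $x$ be a vertex of $\widetilde X$. There are a cone $Y$, an element $m\in R_Y$, and vertices $s,t\in[\tau_Yx,\tau_Yrx]$ such that $\|mr\|<\|r\|$ and $d_Y(s,mt)\leq4$. In particular, $d_Y(x,rx)\geq d_Y(s,t)\geq56$.
\end{lemma}

\begin{proof}
Choose a geodesic $P$ from $x$ to $rx$ and a diagram $D$ for its image, of least complexity among all such choices. Away from the basepoint $D$ has no spur, as $P$ is a geodesic. It has no corner there either, as pushing $P$ across the square would give a geodesic with a smaller diagram. By Theorem~\ref{thm:dich}, $D$ has a shell whose outerpath lifts to a subpath of $P$; if $D$ is a single cone-cell, we regard it as a shell with trivial innerpath.

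This subpath joins vertices $a,b$ of a cone $Y$. The lift of the innerpath starting at $a$ ends at $mb$ for some $m\in R_Y$. Removing the shell leaves a diagram for a path from $x$ to $mrx$, so $\|mr\|<\|r\|$ and $m\neq1$. Take $s=\tau_Ya$ and $t=\tau_Yb$.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Lifting paths}

We begin by recording how the cones and hyperplanes are arranged. The method of lifting polygons by rotating about cones is that of Dahmani--Hagen--Sisto~\cite{DHS21} and Clay--Mangahas~\cite{CM22}.

\begin{definition}
A \emph{block} is a vertex of $\widetilde X$, the carrier of a specified hyperplane, or a cone. Let $\Theta$ be the graph whose vertices are the blocks, two being adjacent when they intersect. A block $B\neq Y$ is \emph{visible} from the cone $Y$ if its shadow in $T_Y$ contains an edge.
\end{definition}

\begin{lemma}\label{lem:shadow}
Let $Y$ be a cone.
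\begin{enumerate}
\item The shadow of a block $B\neq Y$ has $d_Y$-diameter at most $1$. Hence, if a path in $\Theta$ avoids $Y$ and has $k$ visible blocks, then $d_Y(x,y)\leq k$ for all vertices $x,y$ of its blocks.
\item A geodesic in $\Theta$ has at most five visible blocks. If it passes through $Y$, then it has at most two on each side of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is a vertex there is nothing to prove in (1). If $B$ meets $Y$, then its shadow is that of the patch $B\cap Y$. Otherwise, the first hyperplane $V$ crossed by a shortest path from $Y$ to $B$ separates them, and $N(V)$ meets $Y$. Every hyperplane crossing both $Y$ and $B$ then crosses $V$, and hence crosses the patch $N(V)\cap Y$. This proves (1). For (2), note that a visible block is within distance $2$ of $Y$ in $\Theta$.
\end{proof}

\begin{lemma}\label{lem:inject}
The group $R$ acts freely on the set of hyperplanes. If $r\in R$ and the cones $Y$ and $rY$ meet carriers $N(U)$ and $N(V)$ respectively, where $N(U)\cap N(V)\neq\emptyset$, then $r\in R_Y$.
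\end{lemma}

\begin{proof}
If $rU=U$ and $x\in N(U)$, then $d_Z(x,rx)\leq1$ for every cone $Z$, so $r=1$ by Lemma~\ref{lem:green}.

The second statement depends only on the double coset $R_YrR_Y$, so assume that $\|r\|$ is minimal in it. Let $x\in Y$. Then $d_Z(x,rx)\leq4$ for every cone $Z\notin\{Y,rY\}$. If $r\neq1$, Lemma~\ref{lem:green} therefore gives $m\in R_Y\cup rR_Yr^{-1}$ with $\|mr\|<\|r\|$, a contradiction.
\end{proof}

In particular $\Stab_R(Y)=R_Y$, so we may and do choose the sets $\cE_Y$ with $\cE_{rY}=r\cE_Y$ for all $r\in R$. Then $\Lambda_Y$ depends only on the $R$-orbit $[Y]$. A \emph{ball} in $\Lambda_Y$ is the image of the subtree spanned by a closed $d_Y$-ball in $T_Y$.

Let $\hat\Theta$ be the graph whose vertices and directed edges are the $R$-orbits of those of $\Theta$. Paths in $\hat\Theta$ lift to $\Theta$, and geodesics lift to geodesics. Given a lift that passes through a cone $Y$, we obtain another by \emph{rotating}: that is, by applying an element of $R_Y$ to the part that follows $Y$.

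\begin{lemma}\label{lem:polygon}
Let $\alpha,\beta$ be geodesics in $\hat\Theta$ with the same initial vertex, and let $\rho$ be a path of length at most $3$ between their terminal vertices. Then $\alpha\rho\beta^{-1}$ has a closed lift.
\end{lemma}

\begin{proof}
Choose a lift $B_0,\dots,B_\ell$ and $r\in R$ with $B_\ell=rB_0$, so as to minimise $\|r\|$. If $r\neq1$, apply Lemma~\ref{lem:green} to a vertex $x\in B_0$. The resulting cone $Y$ is one of the $B_j$, since otherwise $d_Y(x,rx)\leq5+2+5$. Rotating by $m$ gives a lift that ends at $mrB_0$, a contradiction.
\end{proof}

Suppose that $\alpha$ is a non-trivial geodesic in $\hat\Theta$ ending at a cone $[Y]$. An \emph{entry point} of $\alpha$ is the image in $\Lambda_Y$ of $\tau_Ya$, where $(A,Y)$ is a lift of the last edge of $\alpha$ and $a$ is a vertex of $A\cap Y$.

\begin{lemma}\label{lem:entry}
Let $\alpha$ be as above, and let $\beta$ be a geodesic with the same initial vertex that avoids $[Y]$ and ends at $[B]$. Suppose that $U\in\cE_Y$ equals or crosses a hyperplane $V$ that crosses $B$. Then the image of $U$ in $\Lambda_Y$ lies in the ball of radius $9$ about any entry point of $\alpha$.
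\end{lemma}

\begin{proof}
Let $\rho$ be the image of the path $Y,N(U),N(V),B$, omitting consecutive repetitions. Take a closed lift of $\alpha\rho\beta^{-1}$, translated so that the last edge of $\alpha$ lifts to $(A,Y)$. The next block is $N(mU)$ for some $m\in R_Y$. Going round the other way gives a path from $A$ to $N(mU)$ that avoids $Y$ and has at most $2+5+2$ visible blocks.
\end{proof}

\begin{construction}\label{con:deep}
Fix a vertex $x$ of $\widetilde X$. For each $[Y]$ choose a geodesic $\alpha_{[Y]}$ from $[x]$ to $[Y]$, and an entry point of it. A hyperplane $U\in\cE_Y$ is \emph{deep for $Y$} if its image in $\Lambda_Y$ is not in the ball of radius $9$ about this entry point.
\end{construction}

The freeness of $R$ and Proposition~\ref{prop:count}(1) below also follow from the Cohen--Lyndon property~\cite{Are24}, but they come out of our arguments at no extra cost.

\begin{lemma}\label{lem:free}
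If $U$ is deep for $Y$, $U'$ is deep for $Y'$, and $U$ equals or crosses $U'$, then $Y=Y'$. Moreover, $R$ is a free group.
\end{lemma}

\begin{proof}
If $[Y]\neq[Y']$, we may assume that $[Y]$ is at least as far from $[x]$ as $[Y']$ is. Then $\alpha_{[Y']}$ avoids $[Y]$, and Lemma~\ref{lem:entry} shows that $U$ is not deep for $Y$. So $[Y]=[Y']$, and $Y=Y'$ by Lemma~\ref{lem:inject}.

Thus the deep hyperplanes are pairwise non-crossing, and $R$ acts on their dual tree, without inversions by Lemma~\ref{lem:inject}. The edges of $T_Y$ that are not deep for $Y$ form disjoint subtrees of diameter at most $18$. So by Lemma~\ref{lem:green}, if $r\neq1$ then every vertex $y$ is separated from $ry$ by a deep hyperplane. The action on the tree is therefore free.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $g,g'\in\Gamma$ stabilise hyperplanes $U,U'$ and have the same image $h\in G$. Suppose that no $h^k$ with $k\neq0$ fixes a cone in $\hat\Theta$. Then for some $k\geq1$, the elements $g^k$ and $g'^k$ are conjugate by an element of $R$.
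\end{lemma}

\begin{proof}
Let $\alpha$ be a geodesic from $[N(U)]$ to $[N(U')]$, and choose $k\geq1$ so that $\alpha$ and $h^k\alpha$ have no cone in common. By Lemma~\ref{lem:polygon} they have lifts $\alpha_1,\alpha_2$ that both run from $N(U)$ to $N(rU')$, for some $r\in R$.

Both $\alpha_1$ and $g^{-k}\alpha_2$ are lifts of $\alpha$ starting at $N(U)$. Each is a side of a geodesic bigon whose other side avoids its cones. So whenever either passes through a cone $Y$, the vertices of the two neighbouring blocks are at $d_Y$-distance at most $2+5+2$. Since $R$ acts freely on vertices and hyperplanes, the two lifts can first diverge only at a cone $Y$, where they differ by some $m\in R_Y$. But then $m$ moves a vertex of $T_Y$ by at most $18$, so $m=1$. Hence $\alpha_2=g^k\alpha_1$, and $g^k$ stabilises $rU'$. So does $rg'^kr^{-1}$, and these two elements are equal by Lemma~\ref{lem:inject}.
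\end{proof}

\subsection{Counting hyperplanes with signs}

\begin{construction}
Let $\Omega$ be the $G$-set of $R$-orbits of halfspaces of $\widetilde X$. For vertices $x,y$ of $\widetilde X$, put
\[
c(x,y)=\sum_\h\big(1_\h(y)-1_\h(x)\big)[\h]\in\Z[\Omega].
\]
Then $c(x,y)+c(y,z)=c(x,z)$ and $c(gx,gy)=q(g)c(x,y)$. Consequently, for $r\in R$ the element $c(r)=c(x,rx)$ does not depend on $x$, and $c:R\to\Z[\Omega]$ is a homomorphism.

In any sum $u$ of such elements, complementary halfspaces have opposite coefficients. Let $|u|$ be the number of $R$-orbits of hyperplanes at which these coefficients are non-zero. Reading off the coefficients at the hyperplanes of $\cE_Y$ gives a $1$-chain $\pi_Y(u)$ in $\Lambda_Y$.
\end{construction}

By Lemma~\ref{lem:inject}, if $U\in\cE_Y$, $r\in R$ and $rU$ crosses $Y$, then $r\in R_Y$. So for $x,y\in Y$, the chain $\pi_Yc(x,y)$ is the image of the segment $[\tau_Yx,\tau_Yy]$. In particular, $\pi_Yc:R_Y\to H_1(\Lambda_Y)$ is the abelianisation map.

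The hyperplanes of $\hat X$ need not separate it, and a path may wind round the relators in any way. The next result says that it nevertheless cannot travel far while cancelling its crossings. When $X$ is a graph, $c$ is essentially the Magnus embedding, and the statement is the familiar fact that a $1$-chain with boundary $y-x$ contains a path from $x$ to $y$ in its support.

\begin{proposition}\label{prop:count}\leavevmode
\begin{enumerate}
\item The natural map $\bigoplus_{[Y]}R_Y^{ab}\to R^{ab}$ is an isomorphism.
\item If each $Y_i$ has at most $M$ hyperplanes, then $d_{\hat X}([x],[y])\leq(M+1)\,|c(x,y)|$ for all vertices $x,y$ of $\widetilde X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be a geodesic in $\hat\Theta$ from $[x]$ to $[y]$. Choose a lift $B_0,\dots,B_\ell$ from $x$ to a vertex $y'\in Ry$, and vertices $x_j\in B_j\cap B_{j+1}$. By rotating at each cone in turn, we may assume that
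\begin{equation}\label{eq:minimal}
d_Y(x_{j-1},x_j)\leq d_Y(x_{j-1},mx_j)\qquad\text{whenever $B_j=Y$ is a cone and $m\in R_Y$.}
\end{equation}

\textbf{Step 1: $|c(x,y')|=d_{\widetilde X}(x,y')$.} If not, then two hyperplanes $U$ and $rU$, with $r\in R-\{1\}$, both separate $x$ from $y'$. Choose vertices $z\in N(U)$ and $z'\in N(rU)$ on a geodesic from $x$ to $y'$. Apply Lemma~\ref{lem:green} to $r$ and $z$, obtaining $Y,m,s,t$. Since $d_Y(rz,z')\leq1$, both $s$ and $t$ are within $1$ of $[\tau_Yx,\tau_Yy']$. So $d_Y(x,y')\geq54$, and $Y=B_j$ for some $j$ by Lemma~\ref{lem:shadow}.

The points $a=\tau_Yx_{j-1}$ and $b=\tau_Yx_j$ are within $2$ of $\tau_Yx$ and $\tau_Yy'$ respectively. So there are $s',t'\in[a,b]$ within $3$ of $s,t$, and they satisfy $d_Y(s',mt')\leq10$ and $d_Y(s',t')\geq50$. Exchanging them and inverting $m$ if necessary, we may assume that $s'\in[a,t']$. Using~\eqref{eq:additive} twice,
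\[
d_Y(a,mb)\leq d_Y(a,s')+10+d_Y(t',b)\leq d_Y(a,b)+2-50+10,
\]
which contradicts~\eqref{eq:minimal}.

\textbf{Step 2: the remaining terms.} Since the $R_Y$ generate $R$, we can write
\begin{equation}\label{eq:sum}
c(x,y)=\sum_{0<j<\ell}c(x_{j-1},x_j)+\sum_{[Y]\in S}c(r_Y),
\end{equation}
where $S$ is a finite set of orbits of cones and $r_Y\in R_Y-[R_Y,R_Y]$. We will show that $|S|\leq|c(x,y)|$ for every such expression. Taking $y=x$ then gives (1). Since $|c(r_Y)|\leq M$, Step 1 gives (2).

Carry out Construction~\ref{con:deep} so that, for each cone $B_j$, the geodesic is an initial segment of $\lambda$ and the entry point comes from $x_{j-1}$. Let $[Y]\in S$, with entry point $\bar a\in\Lambda_Y$. If $[Y]$ is not on $\lambda$, put $\bar b=\bar a$ and $\zeta_Y=\pi_Yc(r_Y)$. Otherwise take $Y=B_j$, let $\bar b$ be the image of $\tau_Yx_j$, and put $\zeta_Y=\pi_Y\big(c(x_{j-1},x_j)+c(r_Y)\big)$. In both cases $\partial\zeta_Y=\bar b-\bar a$. Call an edge in the support of $\zeta_Y$ \emph{remote} if it lies in neither of the balls of radius $9$ about $\bar a$ and $\bar b$.

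\textbf{Step 3: there are three remote edges, no two of which have lifts in a common subtree of diameter $1$.} Suppose not. Then the support of $\zeta_Y$ lies in the union $F$ of the two balls above and at most two balls of radius $1$. Two different lifts of one of these balls cannot lie in the same component of the preimage of $F$ in $T_Y$: a shortest chain of lifted balls joining such a pair would put their centres within $2(9+9+1+1)<60$ of each other. So these components have trivial stabilisers, and $F$ is a forest.

If $[Y]$ is not on $\lambda$, it follows that $\zeta_Y=0$. If $Y=B_j$, it follows that $\zeta_Y$ is the image of a segment $[\tau_Yx_{j-1},m\tau_Yx_j]$ lying in one component, where $m\in R_Y$. Thus $d_Y(x_{j-1},mx_j)\leq9+2+2+9$. By~\eqref{eq:minimal} we get $d_Y(x_j,mx_j)\leq44$, so $m=1$. In both cases $\pi_Yc(r_Y)=0$, contrary to the choice of $r_Y$.

\textbf{Step 4: counting.} Select three such edges for each $[Y]\in S$. They are deep, so by Lemma~\ref{lem:free} they represent $3|S|$ different $R$-orbits of hyperplanes. At most $|c(x,y)|$ of these have non-zero coefficient in $c(x,y)$. Let $U\in\cE_Y$ represent one of the others. It is cancelled in~\eqref{eq:sum} by a term that does not contribute to $\zeta_Y$. So $U$ crosses a block $B$ such that $[B]\neq[Y]$, and $[B]$ lies on $\lambda$ or in $S$.

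The first possibility contradicts Lemma~\ref{lem:entry}, since $U$ is remote. Indeed, we take $\beta$ to be an initial segment of $\lambda$, unless $[Y]$ precedes $[B]$ on $\lambda$. In that case we use initial segments of $\lambda^{-1}$, for which $\bar b$ is an entry point.

So $B=Y'$ with $[Y']\in S$, and we charge the edge to $[Y']$. By Lemma~\ref{lem:entry} again, $\alpha_{[Y']}$ passes through $[Y]$. These two vertices are at distance at most $2$, so for a given $[Y']$ there are at most two possibilities for $[Y]$. For each of them, at most one selected edge is charged to $[Y']$. For if $U_1$ and $U_2$ both were, Lemma~\ref{lem:polygon} would give a closed lift of the resulting path $[Y],[N(U_1)],[Y'],[N(U_2)],[Y]$. Then $R_Y$-translates of $U_1$ and $U_2$ would lie in the shadow of a single cone other than $Y$, contrary to Step 3. Therefore $3|S|\leq|c(x,y)|+2|S|$.
\end{proof}

\subsection{Lifting subgroups}

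\begin{proof}[Proof of Theorem~\ref{thm:A}]
The group $G$ is the direct limit of the groups defined by finite subsets of the relators. Since $H$ is finitely presented, its inclusion factors through one of these groups, and any two lifts of $H$ to $\Gamma$ agree in one of them. So we may assume that $I$ is finite, and then Proposition~\ref{prop:count}(2) applies. As the $Y_i$ are compact, $R_Y$ has finite index in $\Stab_\Gamma(Y)$, so $\Stab_G([Y])$ is finite for each cone $Y$.

\textbf{Step 1: a section into a completion.} Let $E=q^{-1}(H)$, let $\gamma_kR$ be the lower central series of $R$, and put
\[
\bar E=\varprojlim E/\gamma_kR,\qquad\bar R=\varprojlim R/\gamma_kR=\ker(\bar E\to H).
\]
Since $R$ is free, $E$ embeds in $\bar E$, and $V_k=\gamma_kR/\gamma_{k+1}R$ is naturally the degree $k$ part of the free Lie ring on $R^{ab}$~\cite[Chapter 5]{MKS66}. By Proposition~\ref{prop:count}(1), $V_k$ is graded by the $k$-element multisets of orbits of cones. These multisets have finite stabilisers, so $V_k$ is almost free over every subgroup of $H$. Lemma~\ref{lem:vanish} has three consequences.
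\begin{itemize}
\item[(a)] There is a homomorphic section $s:H\to\bar E$. Indeed, the obstruction to lifting a section from $E/\gamma_kR$ to $E/\gamma_{k+1}R$ lies in $H^2(H;V_k)=0$.
\item[(b)] An element $u\in\bar R$ is trivial if it commutes with an element of $\bar E$ whose image $h\in H$ has infinite order. Otherwise its leading term would be a non-zero $h$-invariant element of some $V_k$.
\item[(c)] If $K\leq H$ is finitely generated and one-ended, then any two sections $K\to\bar E$ are conjugate by a unique element of $\bar R$. Indeed, if they agree modulo $\gamma_kR$, then since $H^1(K;V_k)=0$ they agree modulo $\gamma_{k+1}R$ after conjugating by an element of $\gamma_kR$. The product of these conjugators converges, and uniqueness follows from (b).
\end{itemize}

\textbf{Step 2: walls for $H$.} Fix a vertex $x$ of $\widetilde X$. The cocycle $g\mapsto c(x,gx)$ descends to $E/[R,R]$, so composing it with $s$ gives a cocycle $b:H\to\Z[\Omega]$. By Proposition~\ref{prop:count}(2),
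\[
d_{\hat X}([x],h[x])\leq(M+1)\|b(h)\|_1.
\]
As $H$ acts freely on the locally finite complex $\hat X$, the cocycle $b$ is proper. By Lemma~\ref{lem:inject}, for each halfspace $\h$ the map $q$ restricts to an isomorphism
\begin{equation}\label{eq:stab}
\Stab_\Gamma(\h)\to\Stab_G([\h]).
\end{equation}
So the stabilisers in $\Omega$ are torsion-free, and the graph $\cK$ of Proposition~\ref{prop:network} is non-empty and connected.

\textbf{Step 3: an invariant coset.} Let $K\in\cK$ fix $[\h]$. The inverse of~\eqref{eq:stab} gives a section $\sigma_{K,\h}:K\to E$. By (c), there is a unique $u_{K,\h}\in\bar R$ with
\[
s|_K=u_{K,\h}\,\sigma_{K,\h}\,u_{K,\h}^{-1}.
\]
Let $(K',\h')$ be another such pair, possibly with $K'=K$, and suppose that $1\neq h\in K\cap K'$. Then $h$ has infinite order, so no non-zero power of $h$ fixes a cone in $\hat\Theta$. Lemma~\ref{lem:powers} gives $r\in R$ and $k\geq1$ with $\sigma_{K',\h'}(h^k)=r\sigma_{K,\h}(h^k)r^{-1}$. By (b), $u_{K,\h}=u_{K',\h'}r$. Since $\cK$ is connected, all the elements $u_{K,\h}$ lie in a single coset of $R$ in $\bar R$.

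Fix a pair $(K,\h)$ and write $u=u_{K,\h}$. Let $h\in H$, and let $e\in E$ map to $h$. The section associated to $(hKh^{-1},e\h)$ sends $hkh^{-1}$ to $e\sigma_{K,\h}(k)e^{-1}$, so
\[
s(h)\,u\,e^{-1}=u_{hKh^{-1},e\h}\in uR.
\]
Thus $u^{-1}s(h)u\in Re\subset E$ for every $h\in H$, and $\sigma=u^{-1}su$ is the required lift.

\textbf{Step 4: uniqueness.} Let $\sigma:H\to E$ be any lift, and take $s=\sigma$ in Step 3. Through $\sigma$, the group $H$ acts freely on $\widetilde X$. Proposition~\ref{prop:network}, applied to the cocycle~\eqref{eq:halfspace}, gives a finitely generated one-ended $K\leq H$ such that $\sigma(K)$ stabilises a halfspace $\h$. For this pair $u_{K,\h}=1$, so the coset in Step 3 is $R$ itself. Hence every lift is conjugate, by an element of $R$, to every $\sigma_{K,\h}$ on its domain.

If $\sigma'$ is another lift, then $\sigma'=v\sigma v^{-1}$ for some $v\in\bar R$ by (c). Their restrictions to $K$ are conjugate by an element of $R$, so the uniqueness in (c) gives $v\in R$.
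\end{proof}

Theorem~\ref{thm:B} follows by Lemma~\ref{lem:cyclic}.

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Part (1) is immediate, since fundamental groups of compact special cube complexes virtually embed in right-angled Artin groups~\cite{HW08}.

An infinite group with property (T) is one-ended, and has bounded orbits on every CAT(0) cube complex~\cite{NR98}. So it does not embed in $\Gamma$. Uniform lattices in $Sp(n,1)$ have property (T) for $n\geq2$, and are virtually fundamental groups of closed aspherical $4n$-manifolds. This proves (2).

In (3), a lift of such a subgroup would meet the infinite group $R$ trivially, and so would have infinite index in $\Gamma$. By Strebel's theorem~\cite{Str77}, its cohomological dimension would be less than $n$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Killing high powers]\label{ex:powers}
Let $X$ be compact with $\pi_1X$ hyperbolic. Let $\langle g_1\rangle,\dots,\langle g_k\rangle$ be pairwise non-conjugate maximal cyclic subgroups that meet every hyperplane stabiliser trivially. Each $\langle g_i\rangle$ acts cocompactly on a convex subcomplex $\widetilde Y_i$~\cite{Hag08}. There are finitely many orbits of patches, and they are bounded, since an unbounded patch would give an infinite intersection of the two stabilisers involved. So Theorem~\ref{thm:B} applies to $\pi_1X/\nclose{g_1^{n_1},\dots,g_k^{n_k}}$ for all large $n_i$, and one threshold works for all subgroups $H$ at once.
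\end{example}

\begin{example}[Quotients of manifold groups]\label{ex:manifold}
By Lemma~\ref{lem:inject}, hyperplane stabilisers always embed in $G$. So if $X$ is dual to a tiling of a closed hyperbolic $4$-manifold by right-angled $120$-cells, then the quotients in Example~\ref{ex:powers} contain closed hyperbolic $3$-manifold groups. Every closed aspherical $3$-manifold group in these quotients comes from $\pi_1X$, and by Corollary~\ref{cor:intro}(3) they contain no closed aspherical $4$-manifold group.
\end{example}

\begin{example}[The hypotheses are needed]
The standard presentation of a closed orientable surface of genus at least $15$ satisfies the graphical $C(60)$ condition over a bouquet of circles, and the surface group does not lift. So the vanishing of $H^2(H;\Z H)$ cannot be omitted. The presentation $\langle a,b\mid a^{60}\rangle$ shows the same for one-endedness.

Finally, let $G$ be any finitely generated non-free group, let $X$ be a bouquet of circles on a generating set, and let $Y\to X$ be the Cayley graph. After subdividing each edge into $60$ edges, $\langle X\mid Y\rangle$ satisfies the graphical $C(60)$ condition, as its only patches are single edges. So the compactness of the relators cannot be omitted either.
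\end{example}

\end{document}
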